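\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{theor}{Theorem}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remar}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the stable collapse of three inelastic hard spheres in dimension $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dolmaire and Vel\'azquez proved that three inelastic hard spheres in dimension $d\geq2$ collapse for an open set of initial data, with a final angle as close as desired to any angle satisfying the stability condition of Zhou and Kadanoff. We give a short proof of this theorem, in which four linear conditions on four scalar variables are passed from each collision to the next. The same variables show that the triangular collapse, the second case in the classification of these authors, never occurs. Every collapse of three identical spheres is therefore nearly-linear.
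\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns three identical spheres of diameter $1$ in $\mathbb{R}^d$, $d\geq2$, which move freely between collisions. A collision preserves the momentum and the tangential part of the relative velocity, and multiplies the normal part by $-r$, where the restitution coefficient $r\in\,]0,1[$ is a constant. This is the basic microscopic model of a granular gas. For elastic spheres, the dynamics is globally defined for almost every initial datum \cite{Alex}, and kinetic theory is built on that fact. For inelastic spheres, the collision times can accumulate. This \emph{inelastic collapse} cannot be discarded as exceptional if it occurs on an open set of data.

On the line, the collapse was studied in \cite{BeMa,McYo92,CoGM}; for three particles the critical coefficient is $7-4\sqrt3$. A recent account of the literature is given in \cite{CaDo}. In the plane, the collapse was observed numerically in \cite{McYo94}. Zhou and Kadanoff \cite{ZhKa} then examined, in any dimension, a central sphere colliding alternately with two others. From approximate equations, they found that the collapse is stable when the final angle $\overline\theta$ at the central sphere satisfies
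\begin{equation}\label{ZK}
-\cos\overline\theta>\frac{2r^{1/3}(1+r^{1/3})}{1+r}.
\end{equation}

The corresponding theorem for the exact dynamics is due to Dolmaire and Vel\'azquez \cite[Theorem 1]{DoVe}, and theirs is the only proof that we know. It keeps the orbit near a fixed point of the approximate equations by a simultaneous induction on about ten estimates. These include bounds on ratios of normal velocities, upper and lower bounds on the relative speeds, and a bound on the accumulated change of the angle. The same article shows that the only other possible collapse is \emph{triangular}, with all three pairs colliding infinitely often, and leaves its existence open. The approximate equations are studied further in \cite{DoVe2}.

Our main result is a short proof of the theorem of Dolmaire and Vel\'azquez (Theorem \ref{main}), with an explicit open set of data. It rests on two observations.
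\begin{itemize}
\item The kinetic energy bounds the speeds, whatever the collisions are. This controls the angle on a fixed short time interval before the induction begins.
\item On this interval, it suffices to bound the impact speeds from below and the flight times from above. Both bounds can be taken geometric with ratio $r^{1/3}$, and they follow from linear inequalities.
\end{itemize}
We need no formula for the collision times, no fixed point and no lower bound on the tangential velocities. We also prove in a few lines that the triangular collapse does not exist (Theorem \ref{notriangle}), which strengthens the classification in \cite{DoVe}. The proofs use no result from the literature.

Several ideas come from earlier work. The threshold \eqref{ZK}, its meaning as a comparison of flight times with normal velocities, and the treatment of the tangential motion as a centrifugal acceleration are those of \cite{ZhKa}. The strategy of propagating a region of the phase space through the collisions is that of \cite{DoVe}, which also contains the sign computation behind Theorem \ref{notriangle}. Constraint functions and their derivatives are standard variables for accumulating impacts (see for instance \cite{OrAm}), and invariant cones of velocities are used for chattering rigid bodies in \cite{BaVa}.

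Section \ref{S2} describes the model and the evolution laws. Section \ref{S3} contains the construction of the stable collapse, and Section \ref{S4} excludes the triangular collapse.

\section{Obtaining the evolution laws}\label{S2}

\subsection{The model}

The particles are labelled $0,1,2$. A configuration $Z\in\mathbb{R}^{6d}$ consists of their positions $x_k$ and velocities $v_k$, with $|x_k-x_l|\geq1$ for $k\neq l$. The velocities are constant between collisions. Suppose that the pair $k$-$l$, and no other, comes into contact with a positive \emph{impact speed} $\beta=-(x_l-x_k)\cdot(v_l-v_k)$. Then its velocities become
\begin{equation}\label{law}
v_l'=v_l+\frac{1+r}{2}\beta\,(x_l-x_k),\qquad v_k'=v_k-\frac{1+r}{2}\beta\,(x_l-x_k).
\end{equation}
We call such a collision \emph{regular}. As in \cite{DoVe}, a trajectory is considered only as long as its collisions are regular and have not accumulated. At a collision time, $Z(t)$ denotes the outgoing configuration.

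By \eqref{law}, each collision lowers $E=|v_0|^2+|v_1|^2+|v_2|^2$ by $(1-r^2)\beta^2/2$. Hence, along any trajectory,
\begin{equation}\label{energy}
|v_k(t)-v_l(t)|^2\leq 2E(t)\leq 2E(0).
\end{equation}

\begin{defin}[Nearly-linear and triangular collapses, after \cite{DoVe}]
A trajectory \emph{collapses} if its collision times form an infinite increasing sequence with a finite limit $t^*$. The collapse is \emph{nearly-linear}, with central particle $0$, if the collisions eventually alternate between the pairs $0$-$1$ and $0$-$2$. It is \emph{triangular} if each of the three pairs collides infinitely often.
\end{defin}

By \eqref{energy}, the relative positions are Lipschitz in time, so they converge as $t\to t^*$. A pair which collides infinitely often has limiting distance $1$. In a nearly-linear collapse, $x_1-x_0$ and $x_2-x_0$ thus tend to unit vectors. The angle $\overline\theta$ between these vectors is the \emph{final angle}.

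\subsection{The gaps and the separation rates}

For $k=1,2$, let $q_k=x_k-x_0$ and $W_k=v_k-v_0$. We define the \emph{gaps} $g_k\geq0$, the \emph{separation rates} $u_k$ and a coefficient $\alpha$ by
\[
g_k=\frac{|q_k|^2-1}{2},\qquad u_k=q_k\cdot W_k,\qquad \alpha=-\frac{1+r}{2}\,q_1\cdot q_2 .
\]
Throughout the article, $\{i,j\}=\{1,2\}$.

\begin{lemma}[Evolution laws]\label{laws}
During a free flight,
\begin{equation}\label{flight}
\dot g_k=u_k,\qquad \dot u_k=|W_k|^2 .
\end{equation}
A collision of the pair $0$-$i$, with impact speed $\beta=-u_i$, changes the separation rates into
\begin{equation}\label{jump}
u_i'=r\beta,\qquad u_j'=u_j-\alpha\beta .
\end{equation}
\end{lemma}

\begin{proof}
During a free flight, $\dot q_k=W_k$ is constant, which gives \eqref{flight}. At the collision, \eqref{law} gives $W_i'=W_i+(1+r)\beta q_i$ and $W_j'=W_j+\frac{1+r}{2}\beta q_i$, with $|q_i|=1$. Taking the scalar products with $q_i$ and $q_j$ respectively gives \eqref{jump}.
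\end{proof}

\section{Two pairs colliding infinitely often: the nearly-linear collapse}\label{S3}

\subsection{The condition of Zhou and Kadanoff}

Let $\rho=r^{1/3}$. Condition \eqref{ZK} says that the final value of $\alpha$ exceeds $\rho+\rho^2$. To see how this will be used, suppose that one pair collides at speed $\beta$ while the other separates at a rate below $\rho^2\beta$. By \eqref{jump}, the second pair then approaches at a rate above $(\alpha-\rho^2)\beta>\rho\beta$, and the first separates at the rate $\rho^3\beta$. The ratio of separation to approach is again below $\rho^2$. The margin in $\alpha>\rho+\rho^2$ will absorb the variation of the rates during the free flights.

\subsection{Construction of an open set of collapsing configurations}

\begin{theor}[Stable nearly-linear collapse, Dolmaire and Vel\'azquez]\label{main}
Let $d\geq2$ and $0<r<9-4\sqrt5$. Let $\theta_0\in\,]\pi/2,\pi]$ satisfy
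\begin{equation}\label{hyp}
-\cos\theta_0>\frac{2r^{1/3}(1+r^{1/3})}{1+r},
\end{equation}
and let $\delta>0$. There is a nonempty open set $\mathcal U\subset\mathbb{R}^{6d}$ of configurations, each of which leads in finite time to a nearly-linear collapse with central particle $0$, whose final angle satisfies $|\cos\overline\theta-\cos\theta_0|\leq\delta$.
\end{theor}

\begin{remar}\label{misprint}
In the arXiv version of \cite[Theorem 1]{DoVe}, inequality \eqref{hyp} is printed in the opposite direction. This is a misprint. The proof there requires the larger root of $X^2+\frac{1+r}{2}(\cos\theta_0)X+r$ to exceed $r^{1/3}$, which is equivalent to \eqref{hyp}. With the reversed inequality the statement is false, by Proposition \ref{necessary} below.
\end{remar}

\begin{proof}[Proof of Theorem \ref{main}]
Since $r<1/8$, we have $\rho<1/2$. By \eqref{hyp}, after decreasing $\delta$ we may assume that $\delta\leq1/4$ and that the number $\varepsilon<1$ defined by
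\begin{equation}\label{eps}
\frac{1+r}{2}(-\cos\theta_0-\delta)=\rho+\rho^2+2\varepsilon
\end{equation}
is positive. For $b,T>0$, let $\mathcal K_i(b,T)$ be the set of configurations such that
\begin{equation}\label{K}
0<g_i<bT,\qquad u_i+T<-b,\qquad u_j>0,\qquad \frac{g_j}{T}+u_j+T<\rho^2b .
\end{equation}
Here $b$ will be a lower bound for the next impact speed, and $T$ an upper bound for the next flight time.

\medskip\noindent
\textbf{The initial data.} Fix $b_0\in\,]0,1/4]$ and put $T_0=\min(\rho^2\varepsilon b_0,\delta/20)$. Let $\mathcal U$ consist of the elements of $\mathcal K_1(b_0,T_0)$ such that
\[
g_2>0,\qquad E<\frac12,\qquad |q_1\cdot q_2-\cos\theta_0|<\frac\delta2 .
\]
All the inequalities are strict. They imply $|q_1|,|q_2|>1$ and $q_1\cdot q_2<0$, so they already force the spheres to be disjoint. Hence $\mathcal U$ is open in $\mathbb{R}^{6d}$. To see that it is nonempty, choose unit vectors $e_1,e_2$ with $e_1\cdot e_2=\cos\theta_0$, and take
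\begin{equation}\label{example}
x_0=v_0=0,\qquad x_k=(1+h)e_k,\qquad v_1=-2b_0e_1,\qquad v_2=he_2 .
\end{equation}
As $h\to0^+$, the numbers $g_1,g_2,u_2$ are positive and tend to $0$, while $u_1\to-2b_0$, $E\to4b_0^2\leq1/4$ and $q_1\cdot q_2\to\cos\theta_0$. Since $T_0<\rho^2b_0<b_0$, this configuration belongs to $\mathcal U$ for small $h$.

\medskip\noindent
\textbf{The a priori bounds.} Consider a trajectory starting in $\mathcal U$, at any time $t\leq2T_0$ up to which it is defined. By \eqref{energy}, $|W_k|\leq1$, so $|q_k(t)-q_k(0)|\leq t$. Also $|q_k(0)|<2$, because $g_k(0)<b_0T_0<1$. The product $q_1\cdot q_2$ has therefore changed by at most $4t+t^2\leq10T_0\leq\delta/2$. With \eqref{eps}, we obtain
\begin{equation}\label{apriori}
|W_k|\leq1,\qquad |q_1\cdot q_2-\cos\theta_0|\leq\delta,\qquad \alpha\geq\rho+\rho^2+2\varepsilon .
\end{equation}
In particular $q_1\cdot q_2<0$, so $|x_1-x_2|\geq\sqrt2$. The pair $1$-$2$ cannot come into contact during $[0,2T_0]$.

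\medskip\noindent
\textbf{From one collision to the next.} We claim the following.
\begin{quote}
\emph{Suppose that $Z(s)\in\mathcal K_i(b,T)$, with $T\leq\rho^2\varepsilon b$ and $s+T\leq2T_0$. Then the next collision is a regular collision of the pair $0$-$i$, it occurs in $]s,s+T[$, and it leaves the system in $\mathcal K_j(b',\rho T)$ for some $b'>(\rho+\varepsilon)b$.}
\end{quote}
Follow the free flight issued from $Z(s)$, ignoring contacts. Since $0\leq\dot u_k\leq1$ and $g_j(s)\geq0$, the conditions \eqref{K} give, on $]s,s+T]$,
\begin{equation}\label{during}
u_i<-b,\qquad 0<u_j\leq u_j(s)+T<\rho^2b,\qquad 0<g_j\leq g_j(s)+T\big(u_j(s)+T\big)<\rho^2bT .
\end{equation}
As $\dot g_i<-b$ and $0<g_i(s)<bT$, the gap $g_i$ vanishes at a time in $]s,s+T[$. The two other pairs stay apart up to and including this time. The next collision is therefore a regular collision of the pair $0$-$i$, with impact speed $\beta>b$.

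Put $b'=(\rho+\varepsilon)\beta$ and $T'=\rho T$, and note that $T'<\rho^2\varepsilon\beta<\varepsilon\beta$. Just after the collision we have $g_i=0$, and \eqref{jump}, \eqref{apriori} and \eqref{during} give
\begin{align*}
&0<g_j<\rho^2bT<b'T',\\
&u_j'+T'<\rho^2\beta-\alpha\beta+\varepsilon\beta\leq-b',\\
&u_i'=\rho^3\beta>0,\\
&\frac{g_i}{T'}+u_i'+T'<\rho^3\beta+\rho^2\varepsilon\beta=\rho^2b' .
\end{align*}
These are the four conditions which define $\mathcal K_j(b',T')$, and the claim is proved.

\medskip\noindent
\textbf{The collapse.} We apply the claim repeatedly, starting from $s=0$, with $T=T_n=\rho^nT_0$ after the $n$-th collision. The hypothesis $T\leq\rho^2\varepsilon b$ is preserved because $b'>\rho b$. The hypothesis $s+T\leq2T_0$ holds at each step because $T_0+\dots+T_n<T_0/(1-\rho)<2T_0$. We obtain infinitely many regular collisions before the time $2T_0$, alternating between the pairs $0$-$1$ and $0$-$2$. Letting $t\to t^*$ in \eqref{apriori} gives $|\cos\overline\theta-\cos\theta_0|\leq\delta$.
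\end{proof}

The proof in \cite{DoVe} yields two more properties, which are not part of the statement. Both follow from the construction above.

\begin{remar}[The Zhou-Kadanoff regime]
The Zhou-Kadanoff parameter of \cite{DoVe} is $\zeta=2g_i|W_i|^2/u_i^2$, where $0$-$i$ is the next pair to collide. By \eqref{K} and \eqref{apriori}, $\zeta<2T/b$. At each collision $T/b$ is multiplied by less than $\rho/(\rho+\varepsilon)$, so $\zeta$ tends to $0$ exponentially fast.
\end{remar}

\begin{remar}[The final velocities]
Let $\beta_n$ be the $n$-th impact speed. Since $u_j>0$ before each collision, Lemma \ref{laws} gives $\beta_{n+1}\leq\alpha\beta_n$, and $\alpha\leq\frac{1+r}{2}(1+\delta)<\frac34$. Each $W_k$ therefore converges, with total variation at most $(1+r)\sum_n\beta_n\leq5|u_1(0)|$.

Now take $w_k\perp e_k$ with $|w_1|^2+|w_2|^2<1/4$, and add $w_k$ to $v_k$ in \eqref{example}. The gaps and the rates do not change, so the configuration is still in $\mathcal U$ for small $h$. For all nearby data, the limit of $W_k$ is $w_k+O(b_0)$, and $b_0$ is as small as we wish. Multiplying all the velocities by a positive constant only changes the unit of time, so the bound on the $w_k$ is no restriction. Thus any final tangential velocities can be prescribed with arbitrary precision. The construction in \cite{DoVe} needs $|W_1|/|W_2|$ to be close to $1$, a restriction which its authors expected to be removable.
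\end{remar}

\subsection{A necessary condition on the final angle}

The next bound was found in \cite{ZhKa} for the approximate equations. We prove it for the exact dynamics, in order to justify Remark \ref{misprint}.

\begin{propo}[Constraint on the final angle]\label{necessary}
Let $d\geq2$ and $r\in\,]0,1[$. The final angle of any nearly-linear collapse satisfies $-\cos\overline\theta\geq4\sqrt r/(1+r)$.
\end{propo}

\begin{proof}
Let $\beta_n$ and $\alpha_n$ be the impact speed and the value of $\alpha$ at the $n$-th collision. For large $n$, the collisions $n-1$ and $n+1$ involve the same pair. By Lemma \ref{laws}, its separation rate starts from $r\beta_{n-1}$, does not decrease in free flight, jumps once by $-\alpha_n\beta_n$, and ends at $-\beta_{n+1}$. Thus $r\beta_{n-1}-\alpha_n\beta_n\leq-\beta_{n+1}$. With $\kappa_n=\beta_{n+1}/\beta_n>0$, this reads $\alpha_n\geq\kappa_n+r/\kappa_{n-1}$. For $M$ large and $N>M$, we deduce
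\[
\sum_{n=M}^{N}\alpha_n\geq\sum_{n=M}^{N-1}\Big(\kappa_n+\frac{r}{\kappa_n}\Big)\geq2\sqrt r\,(N-M).
\]
Since $\alpha_n\to-\frac{1+r}{2}\cos\overline\theta$, the result follows on dividing by $N$ and letting $N\to\infty$.
\end{proof}

\section{Three pairs colliding infinitely often: the triangular collapse}\label{S4}

According to \cite[Theorem 2]{DoVe}, the collisions of a triangular collapse would eventually follow a cyclic order. The proof shows that, near an equilateral triangle, a pair which has just collided is still separating after one more collision. We observe that it is still separating after any number of collisions.

\begin{theor}[Absence of triangular collapse]\label{notriangle}
Let $d\geq2$ and $r\in\,]0,1[$. No trajectory undergoes a triangular collapse. Every collapse is nearly-linear, for a suitable labelling of the particles.
\end{theor}

\begin{proof}
Consider the three separation rates $u_{kl}=(x_l-x_k)\cdot(v_l-v_k)$. Lemma \ref{laws} holds for any labelling. Hence $u_{kl}$ does not decrease in free flight. It is negative just before a collision of the pair $k$-$l$, and positive just after it. In particular no pair collides twice in a row, so in a collapse at least two pairs collide infinitely often. If exactly two do, they eventually alternate, and the collapse is nearly-linear.

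Suppose that all three do. Then the three distances tend to $1$, so from some time $s<t^*$ on, the triangle formed by the centers has three acute angles. Any two pairs share a particle. If we give it the label $0$, then $\alpha<0$ after the time $s$, and \eqref{jump} shows that a collision of either pair increases the separation rate of the other. The three rates $u_{kl}$ are therefore nondecreasing on the whole of $[s,t^*[$. A pair which collides in this interval keeps a positive rate afterwards, and cannot collide again. There are thus at most three collisions after the time $s$, a contradiction.
\end{proof}

\section{Conclusion and perspective}

The stable collapse and the classification of the collapses both follow from the decay of the energy and the two laws of Lemma \ref{laws}. By Theorem \ref{notriangle}, an analogue of Alexander's theorem for three inelastic spheres has only the nearly-linear collapse to deal with. Two questions from \cite{ZhKa,DoVe,DoVe2} are not treated here. The first is whether the collapses whose final angle violates \eqref{ZK} come from a null set of data. The second is whether the same holds for the collapses in which a final relative velocity vanishes.

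\end{document}
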